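\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Serre's dimension inequality\\ on an intersection of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Step}[1]{\paragraph{\sc Step #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\paragraph{Proof}}{\qed\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a complex analytic complete intersection of codimension two, one
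of whose equations is a quadratic form, of any rank. We prove that two
$R$-modules of finite projective dimension whose supports meet only in the
closed point satisfy $\dim M+\dim N\le\dim R$. The proof goes through the
positivity of intersection multiplicities on a quadric with nonisolated
singularities. The quadric can be replaced by any weighted homogeneous
hypersurface, given a condition on the tangent cones of the supports. The
case of an arbitrary complete intersection of codimension two is not settled.
\end{abstract}

\section{Introduction}

Let $R$ be a Noetherian local ring. We call two nonzero finitely generated
$R$-modules $M$, $N$ an {\em admissible pair} if both have finite projective
dimension and $M\otimes_RN$ has finite length. Such a pair has an
intersection multiplicity
\[
 \chi^R(M,N)=\sum_i(-1)^i\length\Tor_i^R(M,N).
\]
For a regular local ring containing a field, Serre \cite[Chapter~V]{Se}
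proved the {\em dimension inequality}
\begin{equation}\label{ineq}
 \dim M+\dim N\le\dim R,
\end{equation}
and showed that $\chi^R(M,N)$ is positive if equality holds and is zero
otherwise.

It is an old problem to decide how much of this survives on a singular ring.
Peskine and Szpiro \cite{PS1} conjectured~(\ref{ineq}) in general, even when
only one module has finite projective dimension, and they proved it for graded
modules \cite{PS2}. Hochster \cite{Ho} proved it for hypersurfaces containing
a field. Roberts \cite{Ro} and Gillet and Soul\'e \cite{GS} extended the
vanishing part of Serre's theorem to admissible pairs over complete
intersections. Ma \cite{Ma} has recently disproved the conjecture of Peskine
and Szpiro, and KC \cite{KC} asks whether the dimension inequality or
positivity can fail over a complete intersection.

On a complete intersection of codimension $c$, Hochster's theorem gives
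\[
 \dim M+\dim N\le\dim R+c-1,
\]
so the first case it leaves undecided is $c=2$. Our main result improves this
bound by one whenever there is a quadric among the equations. Write
$\C\{x_1,\dots,x_n\}$ for the ring of convergent power series.

\begin{thm}\label{main}
Let $R=\C\{x_1,\dots,x_n\}/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a
regular sequence, $c\ge2$, and $f_1$ is a quadratic form. Then every
admissible pair of $R$-modules satisfies
\[
 \dim M+\dim N\le\dim R+c-2.
\]
\end{thm}

\begin{cor}\label{two}
The dimension inequality holds for all admissible pairs over a complex
analytic complete intersection of codimension two with a quadratic form among
its two equations. In particular, it holds at the vertex of every complete
intersection of two quadric cones.
\end{cor}

No grading is assumed on the modules, and there is no condition on the
singular locus of $R$. Both statements are consequences of the following.

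\begin{thm}\label{quadric}
Let $S=\C\{x_1,\dots,x_n\}/(q)$, where $q$ is a nonzero quadratic form of any
rank. If $M$, $N$ is an admissible pair of $S$-modules with
$\dim M+\dim N=\dim S$, then $\chi^S(M,N)>0$.
\end{thm}

To prove this we move one module by a general automorphism of the quadric.
Some points of intersection may remain on the singular locus, and the real
work is to compute their multiplicities. This computation applies to any
weighted homogeneous hypersurface, as we now describe.

Let $k$ be a field, give the variables $x_1,\dots,x_n$ positive integer
weights $w_1,\dots,w_n$, and let $f\ne0$ be a polynomial that is homogeneous
of weight $w>0$. Put
\[
 A=k[x_1,\dots,x_n]/(f),\qquad S=k[[x_1,\dots,x_n]]/(f),\qquad d=n-1.
\]
The weights give a nonzero finitely generated $S$-module $M$ a tangent cone
$C(M)\subset\Spec A$ and a multiplicity $e(M)>0$ (see Section~\ref{cones}).

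\begin{thm}\label{weighted}
Let $M$, $N$ be an admissible pair of $S$-modules, and set $W=C(M)\cap C(N)$.
Suppose that $\dim W\le1$, and that $A$ is regular at the generic point of
each curve in $W$. Then $\chi^S(M,N)\ge0$. If $\dim M+\dim N=d$, then
\[
 \chi^S(M,N)\ge\frac{e(M)\,e(N)}{e(S)}>0,
\]
with equality in the first place when $W$ consists of the vertex alone.
\end{thm}

The proof starts from the Hilbert series identity that Peskine and Szpiro use
in \cite{PS2}. The difficulty is that the associated graded modules of $M$ and
$N$ need not have finite projective dimension, so that their Tor modules have
an infinite periodic tail. The Hilbert series of such tails were studied by
Moore, Piepmeyer, Spiroff and Walker \cite{MPSW}, and can have a simple pole
at $t=1$. Because $f$ is homogeneous, we can degenerate $M$ and $N$ to their
associated graded modules using two {\em independent} parameters. Each
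parameter contributes a factor $1-t^{-1}$ to the tail. The first factor
removes the pole, and the second makes the value at $t=1$ zero.

Both factors are needed. Dutta, Hochster and McLaughlin \cite{DHM} found a
module of finite length and finite projective dimension on the quadric
$x_1x_2=x_3x_4$ having intersection multiplicity $-1$ with a plane. Thus
Theorem~\ref{weighted} fails if only one of the modules has finite projective
dimension.

These results answer the question for a particular class of complete
intersections. We have neither a proof of~(\ref{ineq}) nor a counterexample
for admissible pairs over a general complete intersection of codimension two.

\section{Multiplicities and Hilbert series}

The material in this section is standard. By {\em Serre's theorem} we always
mean the result for regular local rings containing a field stated in the
introduction.

\subsection{Change of rings}

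Let $g$ be a nonzerodivisor in a ring $P$, and put $D=P/(g)$. For two
$D$-modules, which we omit from the notation, there is a long exact sequence
\begin{equation}\label{change}
 \cdots\to\Tor^P_{i+2}\to\Tor^D_{i+2}\to\Tor^D_i(-w)\to\Tor^P_{i+1}
 \to\Tor^D_{i+1}\to\cdots.
\end{equation}
The twist refers to the case in which everything is graded and $g$ has degree
$w$, and should be ignored otherwise.

\begin{lemma}\label{zero}
Suppose that $P$ is Noetherian and local. Let $M$, $N$ be finitely generated
$D$-modules such that $M\otimes N$ has finite length and $M$ has finite
projective dimension over $D$. Then $M$ has finite projective dimension over
$P$, and $\chi^P(M,N)=0$.
\end{lemma}

\begin{pf}
The first claim holds because $D$ has projective dimension one over $P$. The
sequence~(\ref{change}) has finitely many nonzero terms, all of finite length,
and gives $\chi^P=\chi^D-\chi^D$.
\end{pf}

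Taking $P$ regular and applying Serre's theorem, we obtain Hochster's result.

\begin{thm}[Hochster \cite{Ho}]\label{hochster}
Let $D$ be a hypersurface in a regular local ring containing a field. Let $M$,
$N$ be nonzero finitely generated $D$-modules such that $M\otimes N$ has
finite length and $M$ has finite projective dimension. Then
$\dim M+\dim N\le\dim D$.
\end{thm}

\subsection{Weighted tangent cones}\label{cones}

Let $A$ and $S$ be as in Theorem~\ref{weighted}. A nonzero finitely generated
graded $A$-module $G$ has a Hilbert series $H_G(t)=\sum_j(\dim_kG_j)t^j$. This
is a rational function with a pole of order $\dim G$ at $t=1$, and
\[
 e(G)=\lim_{t\to1}(1-t)^{\dim G}H_G(t)
\]
is a positive rational number. Computing with a minimal graded free resolution
of $G$ gives an identity of Laurent series
\begin{equation}\label{hilbert}
 \sum_{i\ge0}(-1)^iH_{\Tor_i^A(G,G')}=\frac{H_G\,H_{G'}}{H_A}.
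\end{equation}

Let $F_jS$ be the ideal generated by the monomials of weight at least $j$, so
that $F_jS=S$ for $j\le0$. For a nonzero finitely generated $S$-module $M$,
put
\[
 F_jM=(F_jS)M\qquad\text{and}\qquad\gr M=\bigoplus_jF_jM/F_{j+1}M.
\]
Then $\gr S=A$, and $\gr M$ is a finitely generated graded $A$-module.
Comparing $F_jS$ with powers of the maximal ideal shows that
$\dim\gr M=\dim M$. We define $C(M)$ to be the support of $\gr M$, and set
$e(M)=e(\gr M)$. If a power series annihilates $M$, then its part of lowest
weight vanishes on $C(M)$.

\section{Rees rings with one and two parameters}

We keep the notation of Theorem~\ref{weighted}.

\subsection{The rings}\label{rings}

Grade the polynomial ring $B=k[X_1,\dots,X_n,s,s']$ by
\[
 \deg X_i=w_i,\qquad\deg s=\deg s'=-1,
\]
and let $\n$ be the ideal generated by all the variables. The degree zero part
$B_0$ is a finitely generated $k$-algebra. Let $\widehat B_0$ be its
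completion at $\n\cap B_0$, and define
\[
 P=B\otimes_{B_0}\widehat B_0,\qquad D=P/(f(X)),\qquad D_1=D/(s-s').
\]
These are Noetherian $\Z$-graded rings. Every proper graded ideal of $P$ lies
in $\n P$, and the $\n$-adic completion of $P$ is $k[[X,s,s']]$. Hence
Nakayama's lemma holds for finitely generated graded modules, and such a
module is zero if its completion is zero. It follows that $f(X),s,s'$ is a
regular sequence in $P$, and that $\Tor_i^P$ vanishes on finitely generated
graded modules for $i>n+2$. Moreover
\[
 D/(s,s')=D_1/(s)=A,
\]
where we write the variables of $A$ as $X_i$.

The part of degree $j$ of the polynomial ring $A[s]$ is
$\bigoplus_{i\ge j}A_is^{i-j}$. Putting $x_i=s^{w_i}X_i$ and completing in
degree zero therefore identifies $D_1$ with the Rees ring
\[
 D_1=\bigoplus_{j\in\Z}(F_jS)\,s^{-j}\subset S[s,s^{-1}].
\]
There are two graded homomorphisms $\iota,\iota'\colon D_1\to D$. Both fix the
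$X_i$, and they send $s$ to $s$ and to $s'$ respectively. Each is a section of
the quotient map $D\to D_1$.

The {\em Rees module} of a finitely generated $S$-module $M$ is the finitely
generated graded $D_1$-module $\sM=\bigoplus_j(F_jM)s^{-j}$. The element $s$
is a nonzerodivisor on it, and
\[
 \sM/s\sM=\gr M,\qquad\sM[s^{-1}]=M[s,s^{-1}].
\]

\subsection{An additive function}\label{additive}

If $y$ is a ring element and $U$ a module, write $U[y]$ for the kernel of
multiplication by $y$. For a finitely generated graded $D_1$-module $U$, both
$U/sU$ and $U[s]$ are finitely generated graded $A$-modules, so we may define
the rational function
\[
 \kappa(U)=H_{U/sU}-t^{-1}H_{U[s]}.
\]
It is additive on short exact sequences by the snake lemma, and a shift of
grading multiplies it by a power of $t$. If $U$ has finite length, or if
$sU=0$, then $\kappa(U)=(1-t^{-1})H_U$. We need three values at $t=1$:
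\begin{equation}\label{values}
 \kappa(k[s])(1)=1,\qquad\kappa(A/\p)(1)=-e(A/\p),\qquad\kappa(k)(1)=0.
\end{equation}
Here $k[s]=D_1/(X_1,\dots,X_n)$, and $\p$ is any graded prime of $A$ with
$\dim A/\p=1$.

\section{Weighted homogeneous hypersurfaces}

We now prove Theorem~\ref{weighted}, in five steps. Let $\sM$ and $\sN$ be the
Rees modules of $M$ and $N$, and put $\nu=n+2$.

\Step1
Choose graded resolutions $E\to\sM$ and $E'\to\sN$ by free $D_1$-modules of
finite rank. Then $E/sE$ and $E'/sE'$ are free resolutions of $\gr M$ and
$\gr N$ over $A$. Extend scalars in two different ways, setting
\[
 E_D=E\otimes_{\iota}D,\qquad E'_D=E'\otimes_{\iota'}D.
\]
These complexes are again resolutions, of modules that we call $\sM_D$ and
$\sN_D$. To see this, recall that for a complex $L$ of free modules and a
nonzerodivisor $y$, the module $H_i(L)/yH_i(L)$ embeds in $H_i(L/yL)$. Since
$E_D/(s,s')=E/sE$ has no higher homology, two applications of Nakayama's lemma
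show that $E_D$ has none. The same argument applies to $E'_D$.

Put $K=E_D\otimes_DE'_D$. This complex and its two successive quotients have
homology
\begin{align*}
 T_i&=H_i(K)=\Tor_i^D(\sM_D,\sN_D),\\
 U_i&=H_i(K/(s-s'))=\Tor_i^{D_1}(\sM,\sN),\\
 V_i&=H_i(K/(s,s'))=\Tor_i^A(\gr M,\gr N).
\end{align*}

\Step2
We claim that $T_i$ has finite length for $i\ge\nu$. The projective dimension
of $M$ is finite, hence at most $d$. Therefore $E[s^{-1}]$, and with it
$E_D[s^{-1}]$, is homotopy equivalent to a complex of projective modules in
degrees $0,\dots,d$. Thus $T_i[s^{-1}]=0$ for $i>d$. Since $N$ also has finite
projective dimension, the same is true with $s'$ in place of $s$.

For $i>d$, the support of $T_i$ is therefore contained in
$\{s=s'=0\}=\Spec A$. It also lies in the supports of $\sM_D$ and $\sN_D$, and
so in $W$. If $\p$ is the generic point of a curve in $W$, then $A_\p$ is
regular by hypothesis. As $s,s'$ is a regular sequence, $D_\p$ is regular too,
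and its dimension is at most $d+2<\nu$. Hence $(T_i)_\p=0$ for $i\ge\nu$. The
minimal primes of a graded module are graded, so the claim follows.

\Step3
Apply~(\ref{change}) to $D=P/(f)$. It gives $T_{i+2}\cong T_i(-w)$ for
$i\ge\nu$. In particular the least degree occurring in $T_i$ tends to infinity
with $i$, and
\[
 \Theta=\sum_{i\ge\nu}(-1)^iH_{T_i}
 =(-1)^\nu\,\frac{H_{T_\nu}-H_{T_{\nu+1}}}{1-t^w}
\]
is a rational function with at most a simple pole at $t=1$.

Write $y=s-s'$, an element of degree $-1$. There are exact sequences
\[
 0\to T_i/yT_i\to U_i\to T_{i-1}[y](1)\to0.
\]
So $U_i$ has finite length for $i>\nu$, and its least degree also tends to
infinity. For $i\ge\nu$ we have
$H_{T_i/yT_i}-t^{-1}H_{T_i[y]}=(1-t^{-1})H_{T_i}$, and summing gives
\[
 \sum_{i>\nu}(-1)^iH_{U_i}=(1-t^{-1})\Theta-(-1)^\nu H_{T_\nu/yT_\nu}.
\]
The right hand side has no pole at $t=1$. Multiplying once more by $1-t^{-1}$,
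we conclude that
\begin{equation}\label{tail}
 \sum_{i>\nu}(-1)^i\kappa(U_i)\quad
 \text{is a rational function vanishing at $t=1$.}
\end{equation}

\Step4
Next we evaluate $\kappa(U_i)$ at $t=1$ for $i\le\nu$. We have
\[
 U_i[s^{-1}]=\Tor_i^S(M,N)[s,s^{-1}],
\]
and $\Tor_i^S(M,N)$ has finite length. So the only graded prime in the support
of $U_i$ not containing $s$ is $(X_1,\dots,X_n)$, and the length of $U_i$ at
this prime is that of $\Tor_i^S(M,N)$. The primes of the support that contain
$s$ lie in $W$.

It follows that a graded prime filtration of $U_i$ has as its factors shifts
of $k[s]$, of $k$, and of the rings $A/\p$, where $\p$ runs over the generic
points of the curves in $W$. The factors of dimension one are counted by the
lengths at the corresponding primes. By~(\ref{values}), the function
$\kappa(U_i)$ has no pole at $t=1$, and
\begin{equation}\label{head}
 \kappa(U_i)(1)=\length\Tor_i^S(M,N)-\sum_\p e(A/\p)\length\,(U_i)_\p.
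\end{equation}
All the lengths in this formula are zero for $i>\nu$.

\Step5
The exact sequences
\[
 0\to U_i/sU_i\to V_i\to U_{i-1}[s](1)\to0,
\]
together with~(\ref{hilbert}), give
\[
 \sum_{i\ge0}(-1)^i\kappa(U_i)=\sum_{i\ge0}(-1)^iH_{V_i}
 =\frac{H_{\gr M}\,H_{\gr N}}{H_A}.
\]
The sums converge as Laurent series by Step~3. Let $t$ tend to $1$ in this
identity of rational functions. By~(\ref{tail}) and~(\ref{head}) the limit is
finite, and
\begin{equation}\label{formula}
 \chi^S(M,N)=\lim_{t\to1}\frac{H_{\gr M}\,H_{\gr N}}{H_A}
 +\sum_\p e(A/\p)\,\chi^{(D_1)_\p}(\sM_\p,\sN_\p).
\end{equation}
The limit is $e(M)e(N)/e(S)$ if $\dim M+\dim N=d$, and is zero otherwise. Each
$(D_1)_\p$ is a regular local ring containing a field, because its quotient by
the nonzerodivisor $s$ is $A_\p$. So the terms of the sum are nonnegative by
Serre's theorem, and the sum is empty when $W$ is the vertex. This proves
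Theorem~\ref{weighted}. \qed

\medskip

Formula~(\ref{formula}) is an analogue, at a singular point, of the formula
for the behaviour of an intersection multiplicity when a smooth point is blown
up (see Fulton \cite[Section~12.4]{Fu}).

\section{Quadrics}

This section contains the proof of Theorem~\ref{quadric}. Choose linear
coordinates $(x,z)$ on $\C^n=\C^r\times\C^m$ in which $q=x_1^2+\dots+x_r^2$.
Let $X_0\subset\C^r$ be the cone $q=0$, and put
\[
 X=X_0\times\C^m,\qquad\Sigma=\{0\}\times\C^m,\qquad d=\dim X=r-1+m.
\]
The group $G=\SO(r,\C)\times\C^m$ acts on $X$ by rotating $x$ and translating
$z$. The complement $X\setminus\Sigma$ is smooth, and is empty if $r=1$. The
orbits of $G$ on $X\setminus\Sigma$ are open, as are those of $\SO(r,\C)$ on
$X_0\setminus\{0\}$.

We use the following form of the transversality of a general translate, which
is a consequence of Sard's theorem (compare Kleiman \cite{Kl}). If a complex
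Lie group acts with open orbits on a complex manifold, and $Y_1$, $Y_2$ are
locally closed submanifolds, then $gY_1$ is transverse to $Y_2$ for almost all
$g$.

\Step1
Represent $M$ and $N$ by coherent sheaves with finite free resolutions on a
small neighbourhood of the origin in $X$. Let $Z_1$, $Z_2$ be their supports,
so that $Z_1\cap Z_2=\{0\}$ and $\dim Z_1+\dim Z_2=d$. Choose a component
$Y_i$ of the germ $Z_i$ of maximal dimension, and put
\[
 \Sigma_i=Z_i\cap\Sigma,\qquad\Sigma_i'=Y_i\cap\Sigma.
\]
We take the neighbourhood small enough that all these sets have the same
dimensions as their germs. Since $\Sigma_1$ and $\Sigma_2$ meet only at the
origin of $\Sigma=\C^m$,
\begin{equation}\label{small}
 \dim\Sigma_1+\dim\Sigma_2\le m.
\end{equation}

Fix a small ball about the origin, and a connected neighbourhood $\Omega$ of
$1\in G$ such that $gZ_1\cap Z_2$ avoids the boundary of the ball for all
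$g\in\Omega$. From now on, intersections are taken inside this ball. The set
of pairs $(p,g)$ with $p\in gZ_1\cap Z_2$ is then finite over $\Omega$.
Tensoring the translated resolution of $M$ with that of $N$ gives a finite
free complex, flat over $\Omega$ and exact outside this set. Its direct image
is a perfect complex on $\Omega$, whose rank is constant. Thus
\begin{equation}\label{conserve}
 \chi^S(M,N)=\sum_{p\in gZ_1\cap Z_2}\chi_p(gM,N)
 \qquad\text{for all $g\in\Omega$,}
\end{equation}
where $\chi_p$ denotes the intersection multiplicity over $\mathcal O_{X,p}$.

\Step2
After shrinking $\Omega$, we may assume that
\begin{equation}\label{persist}
 gZ_1\cap Y_2\ne\emptyset\quad\text{and}\quad gY_1\cap Z_2\ne\emptyset
 \qquad\text{for all $g\in\Omega$.}
\end{equation}
Indeed, the set of $g$ with $gZ_1\cap Y_2\ne\emptyset$ is the image of a
finite map, so is a closed analytic subset of $\Omega$. If it is not a
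neighbourhood of $1$, there is a disc $\Delta\subset\Omega$ that meets it only
at $1$. On the hypersurface $X\times\Delta$, consider the pullback of $M$
under $(p,g)\mapsto g^{-1}p$ and the structure sheaf of $Y_2\times\Delta$. The
first has finite projective dimension, and the two supports meet only at
$(0,1)$. Their dimensions add up to $d+2$, while $X\times\Delta$ has dimension
$d+1$. This contradicts Theorem~\ref{hochster}. The second half
of~(\ref{persist}) is proved in the same way, using $N$.

We may also assume that
\begin{equation}\label{meet}
 \dim\Sigma_1'+\dim\Sigma_2'=m\quad\Longrightarrow\quad
 g\Sigma_1'\cap\Sigma_2'\ne\emptyset\ \text{ for all $g\in\Omega$.}
\end{equation}
For in this case the difference map $\Sigma_1'\times\Sigma_2'\to\C^m$ is a
finite map between germs of the same dimension, and so is surjective.

\Step3
We now choose a general element $g=(\rho,\tau)$ of $\Omega$. Let
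$\Gamma_i\subset X_0\times\Sigma_i$ be the normal cone of the reduced space
$Z_i$ with respect to the ideal $I=(x_1,\dots,x_r)$. It has dimension at most
$\dim Z_i$. Its fibre $\Gamma_i(p)$ over $p\in\Sigma_i$ is the cone in $X_0$
with coordinate ring
\[
 \bigoplus_{j\ge0}I^j\mathcal O_{Z_i,p}\big/\m_pI^j\mathcal O_{Z_i,p}.
\]
Stratify $\Sigma_i$ by locally closed submanifolds so that $\Sigma_i'$ is a
union of strata, $\dim\Gamma_i(p)$ is constant along each stratum, and the
strata of maximal dimension are open in $\Sigma_i$. On a stratum of maximal
dimension,
\begin{equation}\label{fibre}
 \dim\Gamma_i(p)\le\dim Z_i-\dim\Sigma_i.
\end{equation}
We claim that $g$ can be chosen with the following properties.
\begin{enumerate}
\item[(a)] At each point of $gZ_1\cap Z_2$ outside $\Sigma$, the local
dimensions of $gZ_1$ and $Z_2$ add up to $d$.
\item[(b)] Each point of $g\Sigma_1\cap\Sigma_2$ lies on strata of maximal
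dimension of both sets, and these strata are transverse and of complementary
dimension in $\Sigma$.
\item[(c)] For each $p\in g\Sigma_1\cap\Sigma_2$, the cones
$\rho\Gamma_1(p-\tau)$ and $\Gamma_2(p)$ meet only at the origin.
\end{enumerate}
Property~(a) holds for almost all $g$, by transversality applied to smooth
strata of $Z_1\setminus\Sigma$ and $Z_2\setminus\Sigma$. Property~(b) depends
only on $\tau$, and holds for almost all $\tau$ by transversality
and~(\ref{small}). Fix a value of $\tau$ satisfying~(b) for which~(a) holds
for almost all $\rho$. There are finitely many points $p$ to consider in~(c).
At each of them, (\ref{fibre}) shows that the dimensions of the two cones add
up to at most $d-m=\dim X_0$. For almost all $\rho$, their intersection in
$X_0\setminus\{0\}$ therefore has dimension at most zero. It is invariant
under scaling, so it is empty. This proves the claim.

\Step4
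Let $p\in g\Sigma_1\cap\Sigma_2$. We show that $\chi_p(gM,N)\ge0$, with strict
inequality if the local dimensions of $gZ_1$ and $Z_2$ at $p$ add up to $d$.

By~(b), there are coordinates $(z',z'')$ on $\Sigma$, centred at $p$, in which
\[
 g\Sigma_1=\{z''=0\}\qquad\text{and}\qquad\Sigma_2=\{z'=0\}.
\]
In the coordinates $(x,z',z'')$, the equation of $X$ is still $q(x)=0$. By the
Nullstellensatz there is an integer $h\ge1$ such that each $(z''_j)^h$ is
congruent modulo $I$ to a function annihilating $gM$ at $p$, and each
$(z'_j)^h$ to a function annihilating $N$. Give $z'$ and $z''$ weight $1$, and
give the $x_i$ weight $h+1$. Then $q$ is homogeneous, and the parts of lowest
weight of these functions are $(z''_j)^h$ and $(z'_j)^h$. So the tangent cones
of the completed stalks at $p$ satisfy
\[
 C(gM)\subset\{z''=0\}\qquad\text{and}\qquad C(N)\subset\{z'=0\}.
\]

Now let $\varphi(x)$ be a form of degree $j$ that is zero in the coordinate
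ring of $\Gamma_2(p)$. Then some $\varphi+\psi$ with $\psi\in\m_pI^j$ vanishes
on $Z_2$, and a power of it annihilates $N$. Every term of $\psi$ has greater
weight than $\varphi$, so $\varphi$ vanishes on $C(N)$. Hence
$C(N)\subset\Gamma_2(p)\times\C^m$, and likewise
$C(gM)\subset\rho\Gamma_1(p-\tau)\times\C^m$. By~(c), the two tangent cones
meet only at the vertex. Completion preserves dimensions, finite projective
dimension and intersection multiplicities, so Theorem~\ref{weighted} gives the
assertion.

\Step5
By~(a) and Serre's theorem, every point outside $\Sigma$ makes a positive
contribution to~(\ref{conserve}). By Step~4, every point of $\Sigma$ makes a
nonnegative one. So we are done unless $gZ_1\cap Z_2\subset\Sigma$.

In that case, (\ref{persist}) provides a point of $g\Sigma_1\cap\Sigma_2'$.
By~(b) we have $\dim\Sigma_1+\dim\Sigma_2=m$, and this point lies on a stratum
of $\Sigma_2$ of maximal dimension. As $\Sigma_2'$ is a union of strata,
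$\dim\Sigma_2'=\dim\Sigma_2$. In the same way $\dim\Sigma_1'=\dim\Sigma_1$.
Now~(\ref{meet}) gives a point $p\in g\Sigma_1'\cap\Sigma_2'$. It lies on both
$gY_1$ and $Y_2$, so the local dimensions at $p$ add up to $d$, and
$\chi_p(gM,N)>0$ by Step~4. Theorem~\ref{quadric} follows. \qed

\section{Complete intersections}

\paragraph{Proof of Theorem~\ref{main}}
Put $S=\C\{x_1,\dots,x_n\}/(f_1)$. Applying Lemma~\ref{zero} to the equations
$f_c,\dots,f_2$ in turn shows that $M$, $N$ is an admissible pair over $S$.
Since $c\ge2$, the last application also gives $\chi^S(M,N)=0$. By
Theorem~\ref{hochster} we have $\dim M+\dim N\le\dim S$, and equality is
excluded by Theorem~\ref{quadric}. Hence
\[
 \dim M+\dim N\le n-2=\dim R+c-2.
\]
Corollary~\ref{two} is the case $c=2$. \qed

\medskip

The equation $f_1$ need only be a quadratic form in some system of analytic
coordinates. By the Morse lemma, Theorem~\ref{main} therefore applies whenever
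one of the equations has order two and nondegenerate Hessian, whatever its
higher terms.

If we use Theorem~\ref{weighted} in place of Theorem~\ref{quadric}, the same
proof gives a result for equations of any degree over any field.

\begin{cor}
Let $R=k[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular
sequence, $c\ge2$, and $f_1$ is weighted homogeneous. Let $M$, $N$ be an
admissible pair of $R$-modules. Suppose that their weighted tangent cones meet
in dimension at most one, and that the hypersurface $f_1=0$ is regular at the
generic point of each curve of this intersection. Then
\[
 \dim M+\dim N\le\dim R+c-2.
\]
\end{cor}

For example, the condition on tangent cones holds whenever the supports of $M$
and $N$ are defined by weighted homogeneous polynomials, even if the modules
themselves admit no grading.

\end{document}
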